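\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{cite}

\newcommand{\pl}{\mathbf{pl}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PR}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ques}{Question}

\title{Bernstein's inequality suffices for near-optimal rate puncturings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudra and Wootters showed that a code with good distance can be randomly punctured to near-optimal rate and still be list decodable from a $1-1/q-\eps$ fraction of errors. Their main theorem says that, in a random code with independent symbols, the worst list behaves almost as well as a list fixed in advance. They prove it by chaining a Gaussian process through a recursively constructed family of nets.

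We give a short proof whose only concentration tool is Bernstein's inequality. We split each list along a binary tree and take a union bound over the individual splits. This works because the plurality of a list is subadditive, so that every split contributes a term with a small \emph{upper} bound.

The proof also gives a somewhat stronger statement. The factor $\log^5(L)$ in the error term, where $L$ is the list size, becomes $\log^3(L)$, and the bound holds with high probability.
\end{abstract}

\section{Introduction}

A code is list decodable if every Hamming ball of a given radius contains only a few codewords~\cite{elias,wozencraft}. Over an alphabet of size $q$, the radius can be as large as $1-1/q-\eps$. By the Johnson bound, distance $1-1/q-\eps^2$ is enough to reach a radius of this form, but a code with such a distance may have very poor rate. Rudra and Wootters~\cite{RW14} showed that the rate can be repaired by keeping only a random sample of the coordinates. The sampled code is likely to be list decodable up to radius $1-1/q-O(\eps)$, and its rate is of order
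\[ \frac{\min\{\eps,q\eps^2\}}{\log(q)\log^5(1/\eps)}. \]
This gave the first Reed-Solomon codes known to be list decodable beyond the Johnson bound.

\paragraph{Exchanging a maximum and an expectation.}
These results all come from one inequality. Let $c$ be a random linear code with $N$ messages, whose generator matrix has independent columns. Write $\agr$ for the number of coordinates on which two words agree, and let
\[ \cE=\max_{|\Lambda|=L}\ \EE\max_z\sum_{x\in\Lambda}\agr(c(x),z), \]
where $\Lambda$ ranges over sets of messages. This quantity concerns one list at a time, and it is easy to estimate. List decodability requires the maximum over $\Lambda$ to be inside the expectation. The main theorem of Rudra and Wootters~\cite[Theorem~2]{RW14} bounds the price of moving it there:
\begin{equation}\label{eq:rw}
\EE\max_{|\Lambda|=L}\max_z\sum_{x\in\Lambda}\agr(c(x),z)\le \cE+Y+\sqrt{\cE Y},
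\qquad Y=O\left(L\log(N)\log^5(L)\right).
\end{equation}

\paragraph{Proofs from high dimensional probability.}
Cheraghchi, Guruswami and Velingker~\cite{CGV13} treated random linear codes at high noise by way of the restricted isometry property. Wootters~\cite{Woo13} then gave a short argument for rate $\Omega(\eps^2/\log(q))$, which is of the right order only for bounded $q$. The proof of~\eqref{eq:rw} handles all alphabets and is much longer. It passes to a Gaussian process by symmetrization and comparison, builds nets of pairs (set of coordinates, sublist) by an induction with several invariants, chains through these nets, and finally solves a quadratic inequality for the quantity being estimated. The later paper~\cite{RW15} states~\eqref{eq:rw} for nonlinear codes and applies it as a black box. We know of no substantially different proof, which suggests the following question.

\begin{ques}\label{q:main}
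Does~\eqref{eq:rw} follow from a standard tail bound and a union bound, applied directly to the random code?
\end{ques}

\paragraph{Our Results.}
We show that it does. Theorem~\ref{thm:main} establishes~\eqref{eq:rw} with
\[ Y=O\left(L\log(N)\log^3(L)\right) \]
for every random code with independent symbols, linear or not, over any finite alphabet. It also gives a high-probability bound in which each list is compared with its own expectation. As a consequence, the rate of the sampled codes above improves by a factor of $\log^2(1/\eps)$.

\paragraph{Relationship to other results on puncturing.}
Much better bounds are now known under stronger hypotheses. Ferber, Kwan and Sauermann~\cite{FKS22} gave a short counting argument for codes of very large distance over large alphabets, and obtained Reed-Solomon codes of rate $\Omega(\eps)$; see also~\cite{GST21}. Guruswami and Mosheiff~\cite{GM22} showed that puncturings of codes with low bias or nearly optimal distance behave like random linear codes. Random Reed-Solomon codes are known to reach capacity~\cite{BGM23,GZ23,AGL24}, and so are random linear codes in the average-radius sense, for fixed alphabet and radius~\cite{GLS26}. These results do not give~\eqref{eq:rw}, which assumes nothing about the distribution of a single symbol.

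\subsection{Approach and Organization}
We write the total agreement of a list as a telescoping sum over a binary tree of sublists, and apply Bernstein's inequality to each term. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} explains the idea and says which parts of it come from earlier work. Section~\ref{sec:main} states the theorem and its consequences. The proof is in Sections~\ref{sec:union} and~\ref{sec:tree}, and Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}
Let $\cX$ be a set of $N$ messages and $\Sigma$ an alphabet of size $q$. A \textbf{code} of block length $n$ is a map $c:\cX\to\Sigma^n$. If $c$ is injective, its \textbf{rate} is $\log_q(N)/n$, and its \textbf{distance} is the least relative Hamming distance between two codewords. The code is $(\rho,L)$-\textbf{list decodable} if, for each $z\in\Sigma^n$, at most $L$ messages $x$ satisfy $\agr(c(x),z)\ge(1-\rho)n$.

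A random code has \textbf{independent symbols} if the $n$ random functions $x\mapsto c(x)_j$ are mutually independent. The setting of~\cite{RW14} is the case $\cX=\F_q^k$, $N=q^k$ and $c(x)=x^TG$, where $G$ has independent columns. Another example is a \textbf{randomly sampled} version of a fixed code $c'$, obtained by drawing $n$ coordinates of $c'$ uniformly and independently. As in~\cite{RW14}, this is our model of random puncturing.

\subsection{Notation}
The \textbf{plurality} of a set $A\subseteq\cX$ at coordinate $j$ is
\[ \pl_j(A)=\max_{\alpha\in\Sigma}\left|\{x\in A: c(x)_j=\alpha\}\right|. \]
Unlike~\cite{RW14}, we do not divide by $|A|$. Counting each symbol separately in $A$ and in $B$ shows that the plurality is subadditive:
\begin{equation}\label{eq:subadd}
\pl_j(A\cup B)\le\pl_j(A)+\pl_j(B).
\end{equation}
A \textbf{list} is a set of exactly $L$ messages. For a random code and a list $\Lambda$, we set
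\[ \cE(\Lambda)=\EE\sum_{j=1}^n\pl_j(\Lambda),\qquad \cE=\max_{|\Lambda|=L}\cE(\Lambda). \]
Logarithms written $\log$ are binary, and those written $\ln$ are natural.

We use the following standard form of Bernstein's inequality (see~\cite[Theorem~2.10]{BLM13}); its short proof is recalled in Appendix~\ref{app:bernstein}. Note that the variables need only be bounded from above.

\begin{theorem}[Bernstein]\label{thm:bernstein}
Let $\xi_1,\ldots,\xi_m$ be independent, with $\xi_i\le b$ for some $b>0$ and $\sum_i\EE\xi_i^2\le v$. Then for all $u>0$,
\[ \PR{\sum_i(\xi_i-\EE\xi_i)>\sqrt{2vu}+bu}\le e^{-u}. \]
\end{theorem}

\section{Technical overview}\label{sec:overview}
The total agreement of a list $\Lambda$ with its best center is $\sum_j\pl_j(\Lambda)$, a sum of independent random variables. One could apply Bernstein's inequality to it and take a union bound over the lists. The summands can be as large as $L$ and there are about $N^L$ lists, so this gives~\eqref{eq:rw} with $Y\approx L^2\log(N)$. The task is to save a factor of nearly $L$.

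Suppose that we split $\Lambda$ in two, split each part again, and continue down to single messages. Then $\pl_j(\Lambda)$ is $L$ plus a sum of terms
\[ \pl_j(A\cup B)-\pl_j(A)-\pl_j(B), \]
one for each split. By~\eqref{eq:subadd} these terms are never positive. They may be very negative, but Theorem~\ref{thm:bernstein} sees this only through their second moments. Moreover, there are at most $(2N)^s$ splits involving $s$ messages. So the union bound costs about $\log(N)$ per message in each split, or $L\log(L)\log(N)$ for a tree of logarithmic depth.

To keep the second moments small, we split at random. A sublist at depth $t$ should then have plurality close to its share $2^{-t}\pl_j(\Lambda)$, and the shares cancel in each split. This fails once the share is small, if only because a nonempty set has plurality at least $1$. The remedy is to subtract $r=5\log(L)$ from every plurality and replace negative values by zero. The result has mean squared error at most $9r$ times the share, even when the share is far below $1$. In exchange, the terms are bounded above by $r$ instead of $0$, which is harmless.

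Several ingredients are borrowed. Approximating a list by a random half of it is the central idea of~\cite{RW14}, and is a form of Maurey's empirical method, used for restricted isometries in~\cite{RV08}. Our truncation does the job of the sets of heavy coordinates in~\cite{RW14}. Summing the defects of a subadditive function over a dyadic partition is a classical device; see~\cite{Ste97}. For restricted isometries, multiscale arguments that avoid Gaussian processes appear in~\cite{HR16,BIK26}.

Our argument is also multiscale, and may fairly be viewed as a kind of chaining. What is different is that it keeps \emph{both} halves of each split, so that subadditivity supplies a one-sided bound at no cost. The tree can then be chosen before the code is drawn, and all second moments are taken under the distribution of the code. For this reason we need no symmetrization, Gaussian comparison or nets, and the quantity being estimated never appears in its own bound. We also compare each sublist directly with $\Lambda$, so there are no errors to carry through an induction. Lemmas~\ref{lem:decomp} and~\ref{lem:sample} below, together with one union bound, replace Sections~5 and~6 and Appendix~B of~\cite{RW14}.

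\section{Main theorem}\label{sec:main}
We first record the link between pluralities and list decoding, which is the starting point of~\cite{RW14} as well.

\begin{proposition}\label{prop:dec}
Every list $\Lambda$ satisfies
\[ \max_{z\in\Sigma^n}\sum_{x\in\Lambda}\agr(c(x),z)=\sum_{j=1}^n\pl_j(\Lambda). \]
If this is less than $(1-\rho)nL$ for all lists, then $c$ is $(\rho,L-1)$-list decodable.
\end{proposition}
\begin{proof}
The left side is maximized by taking each $z_j$ to be a most frequent symbol at coordinate $j$. If $L$ messages each had agreement at least $(1-\rho)n$ with some $z$, their total agreement would be at least $(1-\rho)nL$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $c$ be a random code with $N$ messages and independent symbols, let $2\le L\le N$, and put $K=C_0L\log^3(L)$.
\begin{enumerate}
\item[(a)] For each $u>0$, with probability at least $1-4Ne^{-u}$, all lists $\Lambda$ satisfy
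\begin{equation}\label{eq:tail}
\sum_{j=1}^n\pl_j(\Lambda)\le\cE(\Lambda)+Ku+\sqrt{\cE(\Lambda)Ku}.
\end{equation}
\item[(b)] With $Y=4K\log(N)=4C_0L\log(N)\log^3(L)$,
\[ \EE\max_{z\in\Sigma^n}\max_{|\Lambda|=L}\sum_{x\in\Lambda}\agr(c(x),z)\le\cE+Y+\sqrt{\cE Y}. \]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) contains the main theorem of~\cite{RW14}, because $\log^3(L)\le\log^5(L)$ for $L\ge2$. In the remaining case $L=1$, both sides of~\eqref{eq:rw} equal $n$.
\end{remark}

\subsection{Consequences of Theorem~\ref{thm:main}: randomly sampled codes}
The two corollaries of~\cite{RW14} now hold with two fewer logarithmic factors and with high probability. The proof, in Appendix~\ref{app:cor}, is the usual Johnson-type estimate of $\cE$.

\begin{cor}\label{cor:sample}
Let $0<\eps\le1/2$, let $c'$ be a $q$-ary code with $N$ codewords, and let $c$ be a randomly sampled version of $c'$ with block length $n$. Each of the following conclusions holds with probability at least $1-2/N$.
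\begin{enumerate}
\item[(i)] If $c'$ has distance at least $1-1/q-\eps^2$, $L=\lceil1/\eps^2\rceil\le N$, and
\[ n\ge\frac{4C_0\log(N)\log^3(L)}{\min\{\eps,q\eps^2\}}, \]
then $c$ is injective and $(1-1/q-4\eps,\,L-1)$-list decodable.
\item[(ii)] If $c'$ has distance at least $1-\eps^2$, $L=\lceil1/\eps\rceil\le N$, and
\[ n\ge\frac{4C_0\log(N)\log^3(L)}{\eps}, \]
then $c$ is injective and $(1-5\eps,\,L-1)$-list decodable.
\end{enumerate}
\end{cor}

Applying (i) to the Hadamard code gives random linear codes of rate $\Omega\big(\min\{\eps,q\eps^2\}/(\log(q)\log^3(1/\eps))\big)$. Applying (ii) to the full-length Reed-Solomon code of dimension $k\le\eps^2q$ gives Reed-Solomon codes with independent random evaluation points and rate $\Omega\big(\eps/(\log(q)\log^3(1/\eps))\big)$.

\section{Proof of Theorem~\ref{thm:main}: a union bound over steps}\label{sec:union}

\subsection{Defining the steps}
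Set $r=5\log(L)$, and define the truncated plurality
\[ \psi_j(A)=\max\{\pl_j(A)-r,\,0\}. \]

\begin{definition}
A \textbf{step} is a random vector $\xi\in\R^n$ of one of two forms:
\begin{align*}
\xi_j&=\pl_j(A)-\psi_j(A) &&\text{for a fixed nonempty } A\subseteq\cX,\\
\xi_j&=\psi_j(A\cup B)-\psi_j(A)-\psi_j(B) &&\text{for fixed disjoint nonempty } A,B\subseteq\cX.
\end{align*}
Its \textbf{size} $s(\xi)$ is $|A|$ in the first case and $|A|+|B|$ in the second. Its \textbf{energy} is $v(\xi)=\sum_j\EE\xi_j^2$.
\end{definition}

The coordinates of a step are independent, because the symbols of the code are. Each coordinate is at most $r$. This is clear for the first form, and for the second it follows from~\eqref{eq:subadd}:
\[ \pl_j(A\cup B)-r\le\pl_j(A)+\pl_j(B)-r\le\psi_j(A)+\psi_j(B)+r. \]
There are at most $(2N)^s$ steps of size $s$, since a set of $s$ messages gives one step of the first form and at most $2^s-2$ of the second.

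The next lemma, proved in Section~\ref{sec:tree}, writes the pluralities of any list as a sum of inexpensive steps.

\begin{lemma}\label{lem:decomp}
For every list $\Lambda$ there is a family $\mathcal{T}$ of steps, which does not depend on the outcome of $c$, such that $\pl_j(\Lambda)=\sum_{\xi\in\mathcal{T}}\xi_j$ for all $j$, and
\[ \sum_{\xi\in\mathcal{T}}s(\xi)\le4L\log(L),\qquad \sum_{\xi\in\mathcal{T}}v(\xi)\le2160\log^2(L)\,\cE(\Lambda). \]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:decomp}}
For (a), we may assume that $4Ne^{-u}\le1$. By Theorem~\ref{thm:bernstein}, a given step $\xi$ satisfies
\begin{equation}\label{eq:step}
\sum_j(\xi_j-\EE\xi_j)\le\sqrt{2u\,s(\xi)\,v(\xi)}+ru\,s(\xi)
\end{equation}
except with probability $e^{-us(\xi)}$. So all steps satisfy~\eqref{eq:step} except with probability
\[ \sum_{s\ge1}(2Ne^{-u})^s\le4Ne^{-u}. \]
Suppose that they do, and let $\Lambda$ be any list. Sum~\eqref{eq:step} over the family $\mathcal{T}$ of Lemma~\ref{lem:decomp} and use the Cauchy-Schwarz inequality:
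\begin{align*}
\sum_j\pl_j(\Lambda)-\cE(\Lambda)
&\le\sqrt{2u\sum_{\xi\in\mathcal{T}}s(\xi)\sum_{\xi\in\mathcal{T}}v(\xi)}+ru\sum_{\xi\in\mathcal{T}}s(\xi)\\
&\le\sqrt{17280\,uL\log^3(L)\,\cE(\Lambda)}+20\,uL\log^2(L).
\end{align*}
This proves (a) with $C_0=17280$.

For (b), let $U$ be the least $u\ge0$ for which all lists satisfy~\eqref{eq:tail}. By (a),
\[ \EE U\le\int_0^\infty\min\{1,4Ne^{-u}\}\,du=\ln(4N)+1\le4\log(N). \]
Every list has $\sum_j\pl_j(\Lambda)\le\cE+KU+\sqrt{\cE KU}$. Taking expectations, (b) follows from Jensen's inequality and Proposition~\ref{prop:dec}. \qed

\section{Proof of Lemma~\ref{lem:decomp}: a random tree works}\label{sec:tree}

\subsection{Defining the tree}
Fix a list $\Lambda$ and let $T=\lceil2\log(L)\rceil$, so that $L^2\le2^T\le2L^2$ and $T+1\le4\log(L)$. Consider a labeling $h:\Lambda\to\{0,1\}^T$. For a binary string $w$ of length $|w|\le T$, let $\Lambda_w$ be the set of messages whose label begins with $w$. Thus $\Lambda_\varnothing=\Lambda$ for the empty string $\varnothing$, and $\Lambda_w$ is the disjoint union of $\Lambda_{w0}$ and $\Lambda_{w1}$ when $|w|<T$.

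Suppose that $h$ is injective. Then each leaf $\Lambda_w$, $|w|=T$, has at most one element, so $\psi_j(\Lambda_w)=0$. Telescoping gives
\begin{equation}\label{eq:telescope}
\pl_j(\Lambda)=\big[\pl_j(\Lambda)-\psi_j(\Lambda)\big]+\sum_{|w|<T}\big[\psi_j(\Lambda_w)-\psi_j(\Lambda_{w0})-\psi_j(\Lambda_{w1})\big].
\end{equation}
A bracket in which $\Lambda_{w0}$ or $\Lambda_{w1}$ is empty is identically zero. The other brackets are steps, and they form our family $\mathcal{T}$. The sets $\Lambda_w$ at each depth partition $\Lambda$, so the total size is at most $(T+1)L\le4L\log(L)$.

It remains to find an injective $h$ for which the total energy is small. For this we use the following estimate.

\begin{lemma}\label{lem:sample}
Fix an outcome of $c$, a coordinate $j$, and $1/(2L^2)\le p\le1$. Let $A$ contain each element of $\Lambda$ independently with probability $p$, and put $\mu=p\cdot\pl_j(\Lambda)$. Then
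\[ \EE_A\left(\psi_j(A)-\mu\right)^2\le9r\mu. \]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:decomp} from Lemma~\ref{lem:sample}}
For any labeling $h$, define
\[ \Delta_j(w)=\psi_j(\Lambda_w)-2^{-|w|}\pl_j(\Lambda),\qquad W(h)=\EE_c\sum_{j=1}^n\sum_{|w|\le T}\Delta_j(w)^2. \]
The first bracket in~\eqref{eq:telescope} equals $-\Delta_j(\varnothing)$, and the bracket at $w$ equals $\Delta_j(w)-\Delta_j(w0)-\Delta_j(w1)$. The square of a bracket is at most three times the sum of the squares of its terms, and each string occurs in at most two brackets. Hence the total energy is at most $6W(h)$.

Now choose $h$ uniformly at random, independently of $c$. Each of the $2^t$ sets $\Lambda_w$ at depth $t$ is distributed as in Lemma~\ref{lem:sample} with $p=2^{-t}$. Therefore
\[ \EE_hW(h)\le\EE_c\sum_{j=1}^n\sum_{t=0}^T2^t\cdot9r\,2^{-t}\,\pl_j(\Lambda)=9r(T+1)\,\cE(\Lambda)\le180\log^2(L)\,\cE(\Lambda). \]
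The labeling is injective with probability at least $1-\binom{L}{2}2^{-T}\ge1/2$. Since $W\ge0$, some injective $h$ has $W(h)\le360\log^2(L)\,\cE(\Lambda)$. This $h$ depends only on $\Lambda$ and the distribution of $c$, and its total energy is at most $2160\log^2(L)\,\cE(\Lambda)$. \qed

\subsection{Proof of Lemma~\ref{lem:sample}: a sublist gets its share}
At most $L$ symbols $\alpha$ occur in $\Lambda$ at coordinate $j$. For each of them, the count $B_\alpha=|\{x\in A:c(x)_j=\alpha\}|$ is a sum of independent indicators. We have $\max_\alpha B_\alpha=\pl_j(A)$ and $\max_\alpha\EE B_\alpha=\mu$.

Apply Theorem~\ref{thm:bernstein} to these indicators and to their negatives, with $b=1$, $v=\mu$ and $u=r$. Except with probability $2Le^{-r}\le2L^{-4}$, every $B_\alpha$ is within $\sqrt{2r\mu}+r$ of its mean, and so
\[ |\pl_j(A)-\mu|\le\sqrt{2r\mu}+r. \]
On this event, the definition of $\psi_j$ gives
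\[ \psi_j(A)-\mu\le\sqrt{2r\mu}\qquad\text{and}\qquad\mu-\psi_j(A)\le\min\left\{\mu,\ \sqrt{2r\mu}+2r\right\}\le2\sqrt{2r\mu}, \]
where the last inequality uses $\min\{\mu,2r\}\le\sqrt{2r\mu}$. Thus $(\psi_j(A)-\mu)^2\le8r\mu$ on this event.

Outside it we still have $|\psi_j(A)-\mu|\le L$. Since $\mu\ge p\ge1/(2L^2)$ and $r\ge5$, this case contributes at most $2L^{-4}\cdot L^2\le4\mu\le r\mu$ to the expectation. \qed

\section{Conclusion and future work}\label{sec:concl}
The theorem of Rudra and Wootters follows from two uses of Bernstein's inequality, one for the random code and one for a random sublist. This answers Question~\ref{q:main}.

Three factors of $\log(L)$ remain in $Y$. One comes from the threshold $r$, and the depth of the tree enters twice, through the total size and the total energy. We do not determine the best possible exponent. The factor $\log(q)$ in the rate, whose removal is posed as a problem in~\cite{RW14}, also remains. Finally, the proof in~\cite{RW14} controls deviations in both directions along the way, while ours controls only the upper deviation that the theorem concerns. It would be interesting to have an equally short argument for the lower one.

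\begin{thebibliography}{BGM23}

\bibitem[AGL24]{AGL24}
Omar Alrabiah, Venkatesan Guruswami, and Ray Li.
\newblock Randomly punctured Reed-Solomon codes achieve list-decoding capacity over linear-sized fields.
\newblock In {\em STOC}, 2024.

\bibitem[BGM23]{BGM23}
Joshua Brakensiek, Sivakanth Gopi, and Visu Makam.
\newblock Generic Reed-Solomon codes achieve list-decoding capacity.
\newblock In {\em STOC}, 2023.

\bibitem[BIK26]{BIK26}
Will Burstein, Alex Iosevich, and Ben Krause.
\newblock Fourier ratio and restricted isometry via entropic descent.
\newblock arXiv:2609.22568, 2026.

\bibitem[BLM13]{BLM13}
St\'ephane Boucheron, G\'abor Lugosi, and Pascal Massart.
\newblock {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}.
\newblock Oxford University Press, 2013.

\bibitem[CGV13]{CGV13}
Mahdi Cheraghchi, Venkatesan Guruswami, and Ameya Velingker.
\newblock Restricted isometry of Fourier matrices and list decodability of random linear codes.
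\newblock In {\em SODA}, 2013.

\bibitem[Eli57]{elias}
Peter Elias.
\newblock List decoding for noisy channels.
\newblock Technical Report 335, Research Laboratory of Electronics, MIT, 1957.

\bibitem[FKS20]{FKS22}
Asaf Ferber, Matthew Kwan, and Lisa Sauermann.
\newblock List-decodability with large radius for Reed-Solomon codes.
\newblock arXiv:2012.10584, 2020.

\bibitem[GLS26]{GLS26}
Venkatesan Guruswami, Shilun Li, and Mihir Singhal.
\newblock Average-radius list-decodability of random linear codes.
\newblock arXiv:2608.22663, 2026.

\bibitem[GM22]{GM22}
Venkatesan Guruswami and Jonathan Mosheiff.
\newblock Punctured low-bias codes behave like random linear codes.
\newblock In {\em FOCS}, 2022. arXiv:2109.11725.

\bibitem[GST21]{GST21}
Eitan Goldberg, Chong Shangguan, and Itzhak Tamo.
\newblock List-decoding and list-recovery of Reed-Solomon codes beyond the Johnson radius for any rate.
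\newblock arXiv:2105.14754, 2021.

\bibitem[GZ23]{GZ23}
Zeyu Guo and Zihan Zhang.
\newblock Randomly punctured Reed-Solomon codes achieve the list decoding capacity over polynomial-size alphabets.
\newblock In {\em FOCS}, 2023.

\bibitem[HR16]{HR16}
Ishay Haviv and Oded Regev.
\newblock The restricted isometry property of subsampled Fourier matrices.
\newblock In {\em SODA}, 2016.

\bibitem[RV08]{RV08}
Mark Rudelson and Roman Vershynin.
\newblock On sparse reconstruction from Fourier and Gaussian measurements.
\newblock {\em Communications on Pure and Applied Mathematics}, 61(8):1025--1045, 2008.

\bibitem[RW14]{RW14}
Atri Rudra and Mary Wootters.
\newblock Every list-decodable code for high noise has abundant near-optimal rate puncturings.
\newblock In {\em STOC}, 2014. Numbering refers to arXiv:1310.1891.

\bibitem[RW15]{RW15}
Atri Rudra and Mary Wootters.
\newblock It'll probably work out: improved list-decoding through random operations.
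\newblock In {\em ITCS}, 2015. arXiv:1408.2237.

\bibitem[Ste97]{Ste97}
J.~Michael Steele.
\newblock {\em Probability Theory and Combinatorial Optimization}.
\newblock SIAM, 1997.

\bibitem[Woo13]{Woo13}
Mary Wootters.
\newblock On the list decodability of random linear codes with large error rates.
\newblock In {\em STOC}, 2013. arXiv:1302.2261.

\bibitem[Woz58]{wozencraft}
John~M. Wozencraft.
\newblock List decoding.
\newblock {\em Quarterly Progress Report, Research Laboratory of Electronics, MIT}, 48:90--95, 1958.

\end{thebibliography}

\appendix
\section{Proof of Corollary~\ref{cor:sample}}\label{app:cor}
In both parts, two distinct messages agree at a sampled coordinate with probability at most $3/4$, and $n\ge8\log(N)$. So $c$ fails to be injective with probability at most $N^2(3/4)^n\le1/N$.

Take $u=4\log(N)$ in Theorem~\ref{thm:main}(a), so that $Ku=Y$. Except with probability $4Ne^{-u}\le1/N$, all lists satisfy $\sum_j\pl_j(\Lambda)\le\cE+Y+\sqrt{\cE Y}$. By Proposition~\ref{prop:dec}, it suffices to bound the right side. Fix a list $\Lambda$ and a coordinate $j$.

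For (i), let $\pi$ be the distribution of $c(x)_j$ for a uniform $x\in\Lambda$. Then $\|\pi\|_2^2$ is the probability that two independent uniform elements of $\Lambda$ agree at $j$, so $\EE\|\pi\|_2^2\le1/L+1/q+\eps^2$. Writing $\mathbf{1}$ for the all-ones vector,
\[ \frac{\pl_j(\Lambda)}{L}=\|\pi\|_\infty\le\frac1q+\left\|\pi-\frac{\mathbf{1}}{q}\right\|_2=\frac1q+\sqrt{\|\pi\|_2^2-\frac1q}. \]
Jensen's inequality and $1/L\le\eps^2$ give $\cE\le nL(1/q+\sqrt2\,\eps)$. The hypothesis on $n$ says that $Y\le nL\min\{\eps,q\eps^2\}$, and hence $\cE Y\le(1+\sqrt2)(nL\eps)^2$. Therefore
\[ \cE+Y+\sqrt{\cE Y}\le nL\left(\frac1q+\Big(\sqrt2+1+\sqrt{1+\sqrt2}\Big)\eps\right)<nL\left(\frac1q+4\eps\right). \]

For (ii), $(\pl_j(\Lambda)-1)^2$ is at most the number of ordered pairs of distinct messages in $\Lambda$ that agree at $j$. The expected number of such pairs is at most $L^2\eps^2$. So $\EE\,\pl_j(\Lambda)\le1+L\eps\le2L\eps$, and $\cE\le2nL\eps$. Since $Y\le nL\eps$, we obtain $\cE+Y+\sqrt{\cE Y}\le(3+\sqrt2)nL\eps<5nL\eps$. \qed

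\section{Background on Bernstein's inequality}\label{app:bernstein}
We recall the proof of Theorem~\ref{thm:bernstein}. The case $v=0$ is trivial, so let $v>0$ and $0<\lambda<1/b$. For every $y\le\lambda b$,
\[ e^y\le1+y+\frac{y^2}{2(1-\lambda b)}. \]
For $y\le0$ this follows from $e^y\le1+y+y^2/2$, and for $y>0$ from comparing the power series with a geometric series. Take $y=\lambda\xi_i$. Using $\ln(x)\le x-1$ and independence, the sum $S=\sum_i(\xi_i-\EE\xi_i)$ satisfies
\[ \ln\EE e^{\lambda S}\le\frac{\lambda^2v}{2(1-\lambda b)}. \]
By Markov's inequality, except with probability $e^{-u}$,
\[ S\le\frac{\lambda v}{2(1-\lambda b)}+\frac{u}{\lambda}. \]
The choice $1/\lambda=b+\sqrt{v/(2u)}$ makes the right side equal to $\sqrt{2vu}+bu$. \qed

\end{document}
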